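# Infinitesimal Torelli for abelian covers of projective space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the smooth simply connected abelian covers of $\mathbf P^n$, $n\ge2$, that have ample canonical bundle and do not satisfy the infinitesimal Torelli theorem. There are exactly three types, all of them surfaces with $K^2=p_g=1$. In particular, the theorem holds for every such cover of dimension at least three, and for every such surface with very ample canonical bundle. Without simple connectivity, we show that any further exception is branched along hyperplanes and quadrics of total degree less than $6n+30$.

## Introduction

The infinitesimal Torelli problem, posed by Griffiths [G], asks whether the Hodge structure on the middle cohomology of a variety detects its first order deformations. For a curve of genus at least $3$ this happens exactly when the canonical bundle is very ample. For surfaces no comparable criterion is known. Kynev [Ky] found a simply connected counterexample with $K^2=p_g=1$, and surfaces with these invariants were then studied by Catanese, Todorov and Usui (see [C1], [T] and [U2]). Chakiris [Ch] gave further simply connected counterexamples. Bauer and Catanese [BC] and Garra and Zucconi [GZ] obtained counterexamples with much more positive canonical system and infinite fundamental group. This leaves the question whether simple connectivity and very ampleness together imply the theorem (see [C2] and [BC] for the history, and [R] for work on regular surfaces).

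Many of these counterexamples are abelian covers, so it is natural to ask exactly which abelian covers fail. Cyclic covers were treated by Peters [Pe] and Konno [Ko], certain weighted complete intersections by Usui [U1], and zero loci of sections of vector bundles by Flenner [F]. The work closest to ours is that of Pardini [Pa2], who proves the theorem for abelian covers with sufficiently ample building data. Such a hypothesis leaves out branch components of small degree, which is where the counterexamples occur.

In this article we solve the problem for simply connected covers of projective space, with no hypothesis on the abelian group or on the branch components.

**Theorem.** *Let $X\to\mathbf P^n$, $n\geq 2$, be an abelian cover, with $X$ smooth and $K_X$ ample. Let $D$ be its reduced branch divisor. Assume one of the following:*

*A) $X$ is simply connected;*

*B) some component of $D$ has degree at least $3$;*

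*C) $\deg D\ge 6n+30$.*

*Then the infinitesimal Torelli theorem holds for $X$, unless $n=2$ and:*

*1) $D$ consists of two cubics and a line, all with ramification index $2$; or*

*2) $D$ consists of two conics and a line, all with ramification index $3$; or*

*3) $D$ consists of five lines, with ramification indices $2,2,3,3,6$.*

*Conversely, the smooth covers of types 1), 2) and 3) are simply connected, have $K_X^2=p_g(X)=1$, and do not satisfy the infinitesimal Torelli theorem.*

The Theorem is proved in Propositions 1.6, 2.2, 2.3, 3.3, 3.4 and 3.6. Some hypothesis is necessary. Indeed, Godeaux surfaces occur as covers branched along four lines and Campedelli surfaces as covers branched along seven lines, and these have moduli and $p_g=0$. We do not list the exceptions that satisfy none of A), B) and C), although Proposition 1.4 decides any given case. Nor do we answer the question above for surfaces that are not abelian covers of the plane.

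The proof uses Pardini's eigensheaf decompositions [Pa1] and the method of Jacobian rings and duality of Griffiths and Green [Gr], in a logarithmic form (compare [AS]). These reduce the problem to finding characters of the Galois group whose values on the inertia groups lie in prescribed intervals. We find such characters by averaging, and by a construction that treats one prime at a time.

## 1. The period map of an abelian cover

**Convention.** We work over $\mathbf C$. Throughout, $\pi:X\to\mathbf P^n$ is a Galois cover with abelian group $G$, with $n\ge2$, $X$ smooth and $K_X$ ample. The infinitesimal Torelli theorem for $X$ is the vanishing of the kernel $\mathcal K$ of
$$H^1(T_X)\longrightarrow\bigoplus_{p=0}^{n-1}\operatorname{Hom}\big(H^p(\Omega_X^{n-p}),H^{p+1}(\Omega_X^{n-p-1})\big).$$

**Notation.**

1) The components of $D$ are $D_a=\{f_a=0\}$, for $a=1,\dots,N$. They have degree $d_a$ and ramification index $m_a$. For a set $Q$ of indices we write $D_Q=\sum_{a\in Q}D_a$, $f_Q=\prod_{a\in Q}f_a$ and $d_Q=\deg D_Q$. We put $d=\deg D$. Ampleness of $K_X$ means
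$$k:=\sum_a\Big(1-\frac1{m_a}\Big)d_a-n-1>0 .$$

2) A character of $G$ is determined by its values $e^{2\pi i\alpha_a}$ on small loops around the $D_a$. We call $\alpha=(\alpha_a)\in\prod_a\frac1{m_a}\mathbf Z/\mathbf Z$ a *word*, and write $\mathcal C$ for the group of words. Coordinates are always represented in $[0,1)$. A coordinate is *maximal* if it equals $1-1/m_a$. The *weight* $|\alpha|=\sum\alpha_ad_a$ of a word is an integer. We put $f^\alpha=\prod f_a^{\alpha_a}$.

3) We write $S=\mathbf C[x_0,\dots,x_n]$, $\mathcal T_Q=T_{\mathbf P^n}(-\log D_Q)$ and $R_Q(p,j)=H^p\big((\Lambda^p\mathcal T_Q)(j)\big)$.

Since $X$ is smooth, $D$ has simple normal crossings, and the inertia groups of the components through any point form a direct sum in $G$ (see [Pa1]). Any $n$ components meet. Therefore:

**(1.1)** *For every set $Q$ of at most $n$ indices, the projection $\mathcal C\to\prod_{a\in Q}\frac1{m_a}\mathbf Z/\mathbf Z$ is surjective.*

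For a word $\varepsilon$, let $J(\varepsilon)$ be the set of indices at which $\varepsilon$ is not maximal. The eigensheaf decompositions, which can be read off from the local equations $z_a^{m_a}=f_a$ (see [Pa1]), are
$$\pi_*T_X=\bigoplus_{\varepsilon\in\mathcal C}f^{\varepsilon}\,\mathcal T_{J(\varepsilon)}(-|\varepsilon|),\qquad
\pi_*\Omega_X^{n-p}=\bigoplus_{\alpha\in\mathcal C}f^{-\alpha}\,(\Lambda^p\mathcal T_{\operatorname{supp}\alpha})(|\alpha|-n-1).\tag{1.2}$$
In the second formula we identify $\Omega^{n-p}_X$ with $\Lambda^pT_X\otimes K_X$.

For $Q'\subset Q$, the inclusion $\mathcal T_Q\subset\mathcal T_{Q'}$ induces restriction maps $R_Q(p,j)\to R_{Q'}(p,j)$, which we write $\xi\mapsto\xi_{Q'}$.

**Lemma 1.3.** *Let $Q\neq\emptyset$.*

*1) There are classes $\mu_a\in R_Q(1,-d_a)$, for $a\in Q$, such that for $0\le p\le n-1$ the space $R_Q(p,j)$ is spanned by the products $h\mu_{a_1}\cdots\mu_{a_p}$ with $h\in S_{j+\sum d_{a_i}}$. Restriction to $Q'$ sends $\mu_a$ to $\mu_a$ if $a\in Q'$, and to $0$ otherwise.*

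*2) The space $R_Q(1,-l)$ is the quotient of $\bigoplus_{a\in Q}(S/f_a)_{d_a-l}$ by the tuples $(v(f_a))_a$, where $v=\sum v_i\,\partial/\partial x_i$ and $v_i\in S_{1-l}$.*

*3) Let $\xi\in R_Q(1,-l)$ restrict to zero on $Q_1$ and on $Q_2$. Assume that $d_{Q_1\cap Q_2}+l\ge n+2$, or that $Q_1\cap Q_2$ contains an index $i$ with $d_i+l\ge3$. Then $\xi$ restricts to zero on $Q_1\cup Q_2$.*

*Proof.* Put $\mathcal E=\bigoplus_{a\in Q}\mathcal O(d_a)$. Because $D_Q$ has simple normal crossings, the map
$$\mathcal O(1)^{n+1}\oplus\mathcal O^Q\to\mathcal E,\qquad (v,c)\mapsto (v(f_a)-c_af_a)_a,$$
is surjective. Using the Euler field to set one $c_a$ equal to $0$, we obtain an exact sequence
$$0\to\mathcal T_Q\to\mathcal A\to\mathcal E\to0,$$
where $\mathcal A$ is a sum of line bundles. This gives 2) and defines the classes $\mu_a$.

In the resolution
$$0\to\Lambda^p\mathcal T_Q\to\Lambda^p\mathcal A\to\Lambda^{p-1}\mathcal A\otimes\mathcal E\to\dots\to\operatorname{Sym}^p\mathcal E\to0,$$
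all terms after the first are sums of line bundles. Hence $H^0((\operatorname{Sym}^p\mathcal E)(j))\to R_Q(p,j)$ is surjective for $p\le n-1$. Up to a nonzero constant, this map is the product with the $p$-th power of the extension class. This proves 1).

In 3), the class $\xi$ is given on $Q_1$ and on $Q_2$ by twisted vector fields $v$ and $v'$, whose difference is a section of $\mathcal T_{Q_1\cap Q_2}(-l)$. It is enough to show that this sheaf has no sections. In the first case it is a negative twist of $\Omega^{n-1}(\log D_{Q_1\cap Q_2})$, so the logarithmic Akizuki–Nakano theorem applies (see [EV]). In the second case, after subtracting a multiple of the Euler field, a section gives a syzygy of degree $1-l<d_i-1$ among the partial derivatives of $f_i$. These form a regular sequence, so the syzygy is zero. ∎

The kernel $\mathcal K$ is $G$-invariant, so it suffices to study its eigenvectors. **For the rest of the article** we fix a word $\varepsilon$, put $l=|\varepsilon|$ and $J=J(\varepsilon)$, and consider
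$$\xi\in R_J(1,-l)\subset H^1(T_X).$$
If $J=\emptyset$, then $l=k+n+1>n+1$ and this space is zero. So we assume $J\ne\emptyset$. Since $d_J+l>k+n+1$, we have
$$d_J+l\ge n+2.$$

To a word $\alpha$ we attach the word $\alpha'=\varepsilon-\alpha$ and the set
$$P=P(\alpha)=\{a:\alpha_a>\varepsilon_a\}\subset J.$$
The sum $\alpha_a+\alpha'_a$ equals $\varepsilon_a+1$ for $a\in P$, and $\varepsilon_a$ otherwise. Hence
$$P(\alpha')=P(\alpha),\qquad|\alpha|+|\alpha'|=d_P+l.$$

**Proposition 1.4.** *The class $\xi$ lies in $\mathcal K$ if and only if, for every word $\alpha$ with $P=P(\alpha)\neq\emptyset$ and every $0\le p\le n-1$, the class $\xi_P$ is orthogonal under Serre duality to*
$$R_P(p,|\alpha|-n-1)\cdot R_P(n-1-p,|\alpha'|-n-1)\subset R_P(n-1,d_P+l-2n-2).$$

*Proof.* By duality on $X$, we have $\xi\in\mathcal K$ if and only if $\int_X(\xi\cdot\eta)\wedge\eta'=0$ for all $\eta\in H^p(\Omega_X^{n-p})$ and $\eta'\in H^{n-1-p}(\Omega_X^{p+1})$. If $\eta$ lies in the summand $\alpha$ of (1.2), then only the summand $\alpha'$ of $\eta'$ contributes.

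The set $P$ is contained in $J$, in $\operatorname{supp}\alpha$ and in $\operatorname{supp}\alpha'$. Moreover
$$f^\varepsilon f^{-\alpha}f^{-\alpha'}=f_P^{-1},\qquad \Lambda^n\mathcal T_P=\mathcal O(-K_{\mathbf P^n}-D_P).$$
So, up to a nonzero constant, the integral is the Serre pairing of $\xi_P$ with $\eta_P\eta'_P$. By Lemma 1.3, 1), we have $\xi_P=0$ if $P=\emptyset$, and the restriction maps $\eta\mapsto\eta_P$ and $\eta'\mapsto\eta'_P$ are surjective otherwise. ∎

We will use this criterion in the following numerical form.

**Proposition 1.5.** *Let $\xi\in\mathcal K$. Let $\alpha$ be a word with $P=P(\alpha)\ne\emptyset$, $d_P+l\ge n+2$ and $\max(|\alpha|,|\alpha'|)\ge3$. Then:*

*1) $\xi_{\{i\}}=0$ for every $i\in P$ with $d_i\ge2$;*

*2) $\xi_P=0$ if $\min(|\alpha|,|\alpha'|)\ge2$ or if $d_P+l=n+2$.*

The hypothesis on the maximum is automatic unless $n=2$ and $d_P+l=4$.

*Proof.* Consider a generator $h\mu_{a_1}\cdots\mu_{a_{n-1}}$ of $R_P(n-1,d_P+l-2n-2)$. Let $s$ be the sum of the numbers $d_{a_i}$, and let $\delta$ be the largest of them. Then $s\ge\delta+n-2$. We may take $h$ to be a monomial. The generator factors as in Proposition 1.4 if some subsum of the $d_{a_i}$ lies in
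$$\big[\,n+1-|\alpha|,\ s-(n+1-|\alpha'|)\,\big].$$
This interval contains $\deg h+1=s+d_P+l-2n-1$ integers.

Assume that $\delta\ge2$ or that $\min(|\alpha|,|\alpha'|)\ge2$. Then the interval meets $[0,s]$. If it contains at least $\delta$ integers, it contains one of the successive partial sums. Otherwise $d_P+l=n+2$ and $s=\delta+n-2$, so $n-2$ of the $d_{a_i}$ equal $1$. By symmetry we may suppose $|\alpha|\ge3$. The lower endpoint then lies in $[0,n-2]$ and is a subsum. In both cases $\xi_P$ is orthogonal to the generator.

If $d_P+l=n+2$, there are no generators with $\delta=1$, since they would have $\deg h=-1$. This proves 2).

For 1), the pairing of $\xi_{\{i\}}$ with $h\mu_i^{n-1}$ equals that of $\xi_P$ with $f_{P\setminus\{i\}}h\mu_i^{n-1}$, which we have shown to vanish. ∎

We can now prove the converse part of the Theorem.

**Proposition 1.6.** *The smooth covers of types 1), 2) and 3) have $K_X^2=p_g(X)=1$, are simply connected, and have $\mathcal K\ne0$.*

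*Proof.* The vectors of integral weight form groups of orders $4$, $9$ and $36$ respectively. These groups satisfy (1.1) and their proper subgroups do not. So for $D$ with simple normal crossings there is exactly one smooth cover of each type.

We have $k=\frac12,\frac13,\frac16$ respectively, whence $K_X^2=|G|k^2=1$. In each case there is a single word $\alpha$ of weight at least $3$, and it has weight $3$. Thus $p_g=1$, and $X$ is simply connected by [C1].

The following table lists $\alpha$ and a choice of $\varepsilon$ for which $J$ is the set of all indices. The dimensions come from Lemma 1.3.

| Type | $\alpha$ | $\varepsilon$ | $\dim R_J(1,-l)$ | $\dim R_{P(\alpha)}(1,-l)$ |
|---|---|---|---|---|
| 1) | $(\frac12,\frac12,0)$ | $(0,0,0)$ | $12$ | $10$ |
| 2) | $(\frac23,\frac23,\frac13)$ | $(\frac13,0,\frac13)$ | $4$ | $3$ |
| 3) | $(\frac12,\frac12,\frac23,\frac23,\frac23)$ | $(0,0,0,\frac13,\frac23)$ | $2$ | $1$ |

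For $n=2$, a pair $\{\alpha,\alpha'\}$ imposes a condition in Proposition 1.4 only if one of its members has weight at least $3$. Hence the kernel of the restriction to $P(\alpha)$, which is nonzero, lies in $\mathcal K$. ∎

## 2. Covers with arbitrary fundamental group

**From now on $\xi\in\mathcal K$.** In this section the only property of $\mathcal C$ that we use is (1.1). We begin with two ways of producing words.

**Lemma 2.1.**

*1) If $Q\subset J$ has at most $n$ elements, there is a word $\alpha$ with $Q\subset P(\alpha)$, $|\alpha|\ge d_Q/2$ and $|\alpha'|\ge d_Q/3$.*

*2) If $n=2$ and $d_i\ge2$, there is a word $\alpha$ with $\alpha_i$ maximal and $|\alpha|\ge3$.*

*Proof.* For $a\in Q$, let $\alpha_a$ be the least multiple of $1/m_a$ that is at least $\frac12$ and exceeds $\varepsilon_a$. Then $\alpha_a<1$ and $1+\varepsilon_a-\alpha_a\ge\frac13$. By (1.1) these values extend to a word, which proves 1).

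Among the words with $\alpha_i$ maximal, every other coordinate is uniformly distributed, again by (1.1). So their average weight is
$$\frac{k+3}2+\frac12\Big(1-\frac1{m_i}\Big)d_i>2 .$$
This proves 2). ∎

**Proposition 2.2.** *We have $\xi=0$ in each of the following cases:*

*1) $l\ge2$;*

*2) $n\ge3$, $l\le1$, and $J$ contains an index $i$ with $d_i+l\ge3$;*

*3) $n=2$, $l\le1$, some component of $D$ has degree at least $3$, and the cover is not of type 1).*

If $l\le1$, every component of degree at least $3$ belongs to $J$. So this proposition proves part B) of the Theorem.

*Proof.* If $l\ge2$, then $R_J(1,-l)=\bigoplus_{i\in J}S_{d_i-l}$. Thus for 1) it suffices to show that $\xi_{\{i\}}=0$ whenever $i\in J$ and $d_i\ge2$.

Suppose first that $n\ge3$. Let $i\in J$ satisfy $d_i+l\ge3$, and let $b\in J$. Choose $Q\subset J$ containing $i$ and $b$, with $\min(n,\#J)$ elements. Then $d_Q+l\ge n+2$. Take $\alpha$ as in Lemma 2.1, 1). Proposition 1.5, 1) proves 1). If $l\le1$, then $d_Q\ge4$, so both weights are at least $2$ and $\xi_Q=0$. Letting $b$ vary and applying Lemma 1.3, 3) proves 2).

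Now let $n=2$. Lemma 2.1, 2) and Proposition 1.5, 1) give $\xi_{\{i\}}=0$ for every $i\in J$ with $d_i\ge2$. This proves 1).

For 3), let $D_i$ be a component of largest degree. By Lemma 1.3, 3), it suffices to show that $\xi_{\{i,b\}}=0$ for every $b\in J\setminus\{i\}$. Consider the words with
$$\tfrac13\le\alpha_i\le\tfrac23,\qquad\alpha_i>\varepsilon_i,\qquad\alpha_b>\varepsilon_b .$$
They exist by (1.1), and they satisfy $|\alpha|,|\alpha'|\ge2$. Proposition 1.5 applies unless all of them have $d_P+l=4$.

In the remaining case $l=0$, $d_i=3$, $d_b=1$, and all these words are supported on $\{i,b\}$. Then $3\alpha_i+\alpha_b$ is an integer for all the allowed values of $\alpha_i$ and $\alpha_b$. This forces $m_b=2$, and $\frac12$ must be the only multiple of $1/m_i$ in $[\frac13,\frac23]$. So $m_i$ is $2$ or $4$. A word vanishing at $i$ and $b$ can be added to any of the words above, so it must be zero. Thus $\mathcal C\simeq\mathbf Z_{m_i}\times\mathbf Z_2$.

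The word with $(\alpha_i,\alpha_b)=(0,\frac12)$ has integral weight, so there is a third index $c$. By (1.1), the coordinate $\alpha_c$ has order $2$ and is independent of each of $\alpha_i$ and $\alpha_b$. Hence $\alpha_c=\frac{m_i}2\alpha_i+\alpha_b$, and $c$ is the only other index. Since $\alpha_c$ vanishes at $(\frac12,\frac12)$, we get $m_i=2$. Finally, $d_c$ is odd and at most $3$, and $k>0$ gives $d_c=3$. This is type 1). ∎

Next we prove part C).

**Proposition 2.3.** *If $d\ge6n+30$, then $\xi=0$.*

*Proof.* We may assume $l\le1$. Let $\|x\|$ be the distance from $x$ to $\mathbf Z$, and put $\sigma_Q(\alpha)=\sum_{a\in Q}\|\alpha_a\|d_a$. The average of $\|x\|$ on $\frac1m\mathbf Z/\mathbf Z$ is at least $\frac29$ for every $m\geq 2$.

For $a\notin P$ we have $\|\alpha_a\|\le\varepsilon_a$, so $\sigma_{Q\cap P}(\alpha)\ge\sigma_Q(\alpha)-1$. For $a\in P$, both $\alpha_a$ and $\alpha'_a$ are at least $\|\alpha_a\|$. Therefore
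$$\min(|\alpha|,|\alpha'|)\ge\sigma_Q(\alpha)-1,\qquad d_{Q\cap P}\ge2\sigma_Q(\alpha)-2 .$$
So if $\sigma_Q(\alpha)\ge(n+5)/2$, then $d_{Q\cap P}\ge n+3$, and $\xi_P=0$ by Proposition 1.5.

Let $Q$ first be the set of all indices, and take a word with $\sigma_Q\ge2d/9$. We obtain a set $P_0$ with $\xi_{P_0}=0$ and
$$d_{P_0}\ge\tfrac49d-2\ge\tfrac94(n+5).$$
Given $b\in J\setminus P_0$, we average over the words with $\alpha_b$ maximal, and find one with $\sigma_{P_0}(\alpha)\ge(n+5)/2$. Then $b\in P(\alpha)$, and Lemma 1.3, 3) shows that $\xi$ vanishes on $P_0\cup P(\alpha)$. Repeating this for every $b$ gives $\xi=0$. ∎

## 3. Simply connected covers

In this section $X$ is simply connected. By Proposition 2.2 we may assume that $l\le1$ and that $d_a\le2$ for all $a$.

**Notation-Remark 3.1.** The vectors of integral weight in $\prod\frac1{m_a}\mathbf Z/\mathbf Z$ define an abelian cover of $\mathbf P^n$ that dominates $X$ and has the same ramification indices. It is étale over $X$, so it equals $X$. Thus *every vector of integral weight is a word*. In particular, the primary components $\alpha^{(p)}$ of a word can be chosen independently, subject only to
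$$\sum_a d_a\alpha_a^{(p)}=0\quad\text{in }\mathbf Q/\mathbf Z .$$

Let $q_a$ be the order of $d_a/m_a$ in $\mathbf Q/\mathbf Z$. For a prime $p$, let $e_p$ be the largest power of $p$ that divides some $q_a$. If $e_p>1$, put $T_p=\{a:e_p\mid q_a\}$; otherwise put $T_p=\emptyset$. Multiplying the relation above by $e_p/p$ gives a nontrivial relation among the coordinates in $T_p$. So by (1.1),
$$\#T_p\ge n+1\quad\text{whenever }T_p\ne\emptyset .$$

The abundance of words lets us remove the hypotheses on weights from Proposition 1.5.

**Lemma 3.2.** *If $\alpha$ is a word and $P=P(\alpha)$ satisfies $d_P+l\ge n+3$, then $\xi_P=0$.*

*Proof.* By Proposition 1.5 and symmetry, we may assume $|\alpha|=1$. It suffices to find a word $\gamma$ of weight $1$ or $2$ with $\alpha_a+\gamma_a<1$ for all $a$. Indeed, $\beta=\alpha+\gamma$ then has $P(\beta)\supset P$ and $2\le|\beta|\le3$. Hence $|\beta'|\ge2$, and Proposition 1.5 applies to $\beta$.

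If all $\alpha_a<\frac12$, take $\gamma=\alpha$. Suppose now that $\alpha_a\ge\frac12$ for some $a$. The support of $\alpha$ has degree at least $4$. Therefore $D_a$ is a hyperplane, and the numbers $\alpha_bd_b$ with $b\ne a$ are each less than $\frac12$ and have sum at most $\frac12$.

If some quadric has even ramification index, let $\gamma$ be $\frac12$ there and $0$ elsewhere. Otherwise choose a prime $p\mid m_a$ and distinct $b,c\in T_p\setminus\{a\}$. We take $\gamma$ supported on $\{b,c\}$, as follows.

- For two hyperplanes, take $(\frac jp,1-\frac jp)$ with $\alpha_c<\frac jp<1-\alpha_b$. Such a $j$ exists because this open interval contains $\frac12$ and has length at least $\frac12$.
- For a quadric and a hyperplane, $p$ is odd, and we take $(\frac{p-1}{2p},\frac1p)$.
- For two quadrics, $p$ is odd, and we take $(\frac{p-1}{2p},\frac{p+1}{2p})$. ∎

We start with the $G$-invariant deformations.

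**Proposition 3.3.** *If $l=0$, then $\xi=0$.*

*Proof.* Here $J$ is the set of all indices and $P(\alpha)=\operatorname{supp}\alpha$. Every element of a cyclic group of order at least $3$ is a sum of three nonzero elements. So if $e_p\ne2$, we can choose $\alpha^{(p)}$ with $\alpha^{(p)}_a\ne0$ whenever $p\mid m_a$.

If $e_2=2$, we can do the same for $p=2$ at all indices except one, say $t$, which we may choose freely in $T_2$. If $m_t>2$, we can still arrange $\alpha_t\ne0$. Indeed, either $m_t$ has an odd prime factor, or $D_t$ is a quadric with $4\mid m_t$.

Suppose first that $T_2$ is nonempty and consists of hyperplanes of ramification index $2$. Then $d\ge2n+2\ge n+4$. To see this, note that either some $T_p$ with $p$ odd is nonempty, and it is then disjoint from $T_2$, or all $m_a$ equal $2$ and we use $k>0$. By Lemma 3.2, $\xi$ vanishes on $J\setminus\{t\}$ for each $t\in T_2$. Applying Lemma 1.3, 3) to two of these sets gives $\xi=0$.

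In all other cases there is a word with support $J$. If $d\ge n+3$, we apply Lemma 3.2. If $d=n+2$ and $n\ge3$, we apply Proposition 1.5, 2).

There remains $n=2$, $d=4$. If $D$ contains a conic, Lemma 2.1, 2) gives a word of weight $3$. Its support must be $J$, so Proposition 1.5, 2) applies. If $D$ consists of four lines, then $R_J(1,0)=0$. ∎

Now let $l=1$. If $J$ contains a quadric and $n\ge3$, then $\xi=0$ by Proposition 2.2. For surfaces we have the following.

**Proposition 3.4.** *Let $n=2$ and $l=1$, and suppose that $J$ contains a conic $D_i$. Then $\xi=0$, unless the cover is of type 2).*

*Proof.* We know that $\xi_{\{i\}}=0$. By Lemma 1.3, 3), it suffices to show that $\xi_{\{i,b\}}=0$ for all $b\in J\setminus\{i\}$. Consider the words with $\alpha_i$ and $\alpha_b$ maximal. If $D_b$ is a conic, Lemma 3.2 applies to any of them. If $D_b$ is a line and one of them has weight at least $3$, then Lemma 3.2 or Proposition 1.5, 2) applies.

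So suppose that $D_b$ is a line and that all these words have weight $2$. Then $2/m_i+1/m_b\ge1$.

If this inequality is strict, then $m_i=2$ or $(m_i,m_b)=(3,2)$. In the first case $\alpha_i$ does not affect the integrality of the weight. In the second, the two prescribed coordinates belong to different primary components. Either way, every other coordinate is uniformly distributed among our words. Their average weight is then at least $\frac{k+3}2+\frac12+\frac14>2$, a contradiction.

If equality holds, then $(m_i,m_b)$ is $(3,3)$ or $(4,2)$, and our words vanish outside $\{i,b\}$. As in Proposition 2.2, this gives $\mathcal C\simeq\mathbf Z_{m_i}\times\mathbf Z_{m_b}$.

In the case $(4,2)$, all other ramification indices equal $2$ by (1.1). Then $8=\#\mathcal C=2^N$, so $N=3$. The third component lies in $T_2$, so it is a line. This gives $k<0$, which is excluded.

In the case $(3,3)$, all $m_a$ equal $3$. Then $9=\#\mathcal C=3^{N-1}$, so $N=3$, and $k>0$ forces the third component to be a conic. This is type 2). ∎

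The last case is that in which $l=1$ and $J$ consists of hyperplanes. For it we build words one prime at a time.

**Construction 3.5.** Let $I\subset J$. We seek a word $\alpha$ with $I\subset P(\alpha)$. At most one $a\in I$ has $\varepsilon_a>\frac12$. We call such an index *heavy*, and give it its maximal value at the outset. We choose the primary components of the other coordinates for $p=2,3,5,\dots$ in increasing order.

A non-heavy $a\in I$ is *constrained at $p$* if $p$ is the largest prime factor of $m_a$. Let $r$ be the largest power of this prime that divides $m_a$. At step $p$, the coordinate $\alpha_a$ runs through a coset of $\frac1r\mathbf Z/\mathbf Z$. At least
$$r-1-\lfloor r\varepsilon_a\rfloor$$
consecutive elements of this coset satisfy $\alpha_a>\varepsilon_a$, and we require $\alpha_a$ to be one of them. This number is positive: for $r\ge3$ because $\varepsilon_a\le\frac12$, and for $r=2$ because then $m_a=2$ and $\varepsilon_a=0$.

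An index that is neither heavy nor constrained at $p$ is *free at $p$*. In particular, all indices outside $I$ are free.

Step $p$ can be carried out if $T_p$ is empty or contains an index free at $p$. Otherwise, the total contribution of $T_p$ to $\sum d_a\alpha_a^{(p)}$ runs through at least
$$1+\sum_{a\in T_p\text{ not heavy}}\big(e_p-2-\lfloor e_p\varepsilon_a\rfloor\big)$$
consecutive multiples of $1/e_p$. The step can be carried out if this number is at least $e_p$. Since $\#T_p\ge3$ and $\sum_{a\in I}\varepsilon_a\le1$, this holds in each of the following cases:

a) $e_p\ge5$;

b) $e_p=4$ and $T_p$ contains a heavy index;

c) $e_p\ge3$ and $\sum_{a\in I}\varepsilon_a\le\frac12$.

In particular, only steps $2$ and $3$ can fail.

**Proposition 3.6.** *Let $l=1$, and suppose that $J$ consists of hyperplanes. Then $\xi=0$, unless the cover is of type 3).*

*Proof.* If $\#J\le n+1$, then $R_J(1,-1)=0$. So we assume $\#J\ge n+2$. By Lemma 3.2, $\xi_I=0$ whenever $\#I\ge n+2$ and Construction 3.5 succeeds for $I$. By Lemma 1.3, 3), we may pass to the union of two such sets if they have $n+1$ common elements.

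*Case 1: $\#J=N=n+2$.* Suppose that some prime $p\ge5$ divides a ramification index. Then $T_p$ has at least two elements in common with each nonempty set among $T_2$ and $T_3$. One of these elements is not heavy, so it is free at $2$ or at $3$ respectively. Hence the construction succeeds for $I=J$.

Otherwise, by the same count, there are two indices $a,b$ with $m_a=m_b=M$, where $M$ is the least common multiple of all the $m_c$. Make $\alpha_c$ maximal for $c\ne a,b$. As $\alpha_a>\varepsilon_a$ and $\alpha_b>\varepsilon_b$ vary, the sum $(1-\alpha_a)+(1-\alpha_b)$ takes every value in
$$\tfrac1M\mathbf Z\cap\big[\tfrac2M,\ 2-\varepsilon_a-\varepsilon_b-\tfrac2M\big].$$
The number $1-\sum_{c\ne a,b}1/m_c=k+\frac2M$ belongs to this set, since it lies between $\frac2M$ and $1-\frac2M$. Choosing this value gives a word with $P(\alpha)=J$.

*Case 2: $\#J=n+2<N$.* An index outside $J$ has $\varepsilon_a\ge\frac12$, so c) applies to $I=J$. The construction can then fail only if $T_2$ is a nonempty subset of $J$ on which $m_a=2$.

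Suppose that this is so. Since $l=1$, the complement of $J$ is one hyperplane, one quadric of ramification index $2$, or two hyperplanes of ramification index $2$. The last possibility contradicts $T_2\subset J$. So at most two indices lie outside $T_2$, and $T_p=\emptyset$ for every odd $p$. Then all $m_a$ equal $2$ and $d\le n+4$, which contradicts $k>0$.

*Case 3: $\#J\ge n+3$.* Call $p\in\{2,3\}$ *critical* if $T_p$ is a nonempty subset of $J$. The construction succeeds whenever $I$ omits an element of $T_p$ for each critical $p$. This gives $\xi=0$ in the following situations.

- If no prime is critical, we take $I=J$.
- If only one prime is critical, or if both are and $\#(T_2\cap T_3)\ge2$, we use two sets of the form $J\setminus\{t\}$.
- If both are critical and $\#J\ge n+4$, we use the sets $J\setminus\{t,t'\}$ with $t\in T_2$ and $t'\in T_3$, changing one of $t,t'$ at a time.

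There remains the situation in which both primes are critical, $\#J=n+3$ and $\#(T_2\cap T_3)\le1$. As $\#(T_2\cap T_3)\ge n-1$, we have $n=2$. We may label the indices so that
$$J=\{1,\dots,5\},\qquad T_2=\{1,2,5\},\qquad T_3=\{3,4,5\}.$$
The construction succeeds for $J\setminus\{5\}$, so one more subset with four elements suffices.

For $I=J\setminus\{3\}$, only step $2$ is in question. If the index $5$ is not heavy, it is free at $2$, and we are done. So suppose that it is heavy. Then there are no indices outside $J$. By a) and b), step $2$ succeeds unless $m_1=m_2=2$.

If $m_1=m_2=2$, we take $I=J\setminus\{1\}$, for which only step $3$ is in question. This step succeeds if $e_3\ge9$. It also succeeds if a prime $p\ge5$ divides some $m_a$, because then $T_p=\{3,4,5\}$ and the index $3$ is free at $3$. The only case left is $(m_a)=(2,2,3,3,6)$, which is type 3). ∎

Propositions 2.2, 3.3, 3.4 and 3.6 cover every word $\varepsilon$. This proves part A) and completes the proof of the Theorem.
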